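# A short proof of the saturation theorem for the algebraic small object argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo and Sattler proved that a cellular structure on the generators of an algebraic weak factorization system extends to its left factors. We give a short constructive proof. A single recursion writes every stage of Garner's factorization in terms of the permitted pushouts and chain colimits, so the same recursion can be run on structured maps. It is never necessary to show that the structured recursion converges. As a result, the theorem holds without the original conservativity and associativity hypotheses.

## 1. Introduction

The left factors in Quillen's small object argument are cell complexes by construction. Garner's algebraic version [8] also takes coequalizers, so it is not evident which structures pass from the generators to the left factors.

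**Previous results.** Cavallo and Sattler [7, Theorem 3.5.6], building on Sattler [13], showed that it suffices to have composition, certain pushouts and certain colimits of chains. To our knowledge theirs is the only proof. It has five layers:

1. construct free algebras for well-pointed endofunctors;
2. reduce pointed endofunctors to well-pointed ones on a comma category, following Kelly [10];
3. make the resulting free monad functorial on a category of configurations;
4. use this to lift free monads to double categories;
5. apply the result to a glued double category.

There are also direct constructions of free algebras by algebraic chains. They are due to Koubek and Reiterman [11] and, for pointed endofunctors, Bourke [4]. Constructive versions appear in [12], [2] and [1]. For pointed endofunctors these use colimits, such as general coequalizers, which the saturation theorem does not provide.

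**What is new.** We replace the five layers by one recursion (Lemma 3). Its point is that the coequalizer at any stage is a single permitted pushout, whose corner is the colimit of a permitted chain. Successor and limit stages need not be distinguished.

The resulting proof of the saturation theorem is in Sections 3 and 4. It uses no well-pointed endofunctors, no free monads on structured maps and no gluing. It also needs fewer hypotheses: condition (S4) below is dropped entirely. Section 5 derives the companion results of [7] on arbitrary left maps, multiplication, uniqueness and composition.

**Credit.** The one-step endofunctor is Garner's. The idea of lifting it to structured objects comes from [13] and [7]. Our ladders are a two-sorted form of algebraic chains, and Lemma 2 adapts the standard argument about those. At a successor stage, the pushout in Lemma 3 is the one occurring in the comma-category reduction of [7, §2.3]. The introduction of [13] remarks in passing that the coequalizer diagrams could be enlarged, but proceeds by the well-pointed reduction.

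## 2. The statement

Fix a limit ordinal $\kappa>0$. We use only that its order is transitive and well-founded, that it is inhabited, and that any two elements have a strict upper bound. Colimits and lifts of isomorphisms that are assumed to exist are assumed to be chosen. With this convention the proofs are constructive.

We write $\mathcal E^\to$ for the arrow category of $\mathcal E$, and $(h,k)$ for a square with top $h$ and bottom $k$.

### Backdrops

A *based $\alpha$-chain* is a diagram of shape $1+\alpha$, that is, a chain $(X_\beta)_{\beta<\alpha}$ under a base object $X$. For $\alpha=\kappa$ the base does not affect the colimit, since $\kappa$ is directed.

Given a class of maps $\mathcal M$, call a diagram *admissible* if it is a span with one leg in $\mathcal M$, or a based $\alpha$-chain in $\mathcal M$ with $\alpha\le\kappa$. A subcategory $\mathcal M$ containing all isomorphisms is a *backdrop* if:

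- **(B1)** admissible diagrams have colimits;
- **(B2)** pushouts of maps in $\mathcal M$ are in $\mathcal M$;
- **(B3)** for $\alpha<\kappa$, the colimit cocone of a based $\alpha$-chain in $\mathcal M$ lies in $\mathcal M$, and so does the map induced by any other cocone in $\mathcal M$.

For example, the isomorphisms form a backdrop.

The *gap map* of a square $m\to m'$, where $m,m'\in\mathcal M$, is the induced map
$$\operatorname{dom}m'\sqcup_{\operatorname{dom}m}\operatorname{cod}m\to\operatorname{cod}m'.$$
Pushout pasting gives the following fact.

- **(G)** For any map $\operatorname{dom}m'\to W$, the induced map $W\sqcup_{\operatorname{dom}m}\operatorname{cod}m\to W\sqcup_{\operatorname{dom}m'}\operatorname{cod}m'$ is a pushout of the gap map.

### Generators

Let $\mathcal M$ be a backdrop in $\mathcal E$. Let $u\colon\mathcal J\to\mathcal E^\to$ be a diagram whose density comonad
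$$Dr=\operatorname{colim}_{\,u_i\to r}u_i$$
exists. Write $Dr\colon D_0r\to D_1r$, and write $\varepsilon_r\colon Dr\to r$ for the counit. We assume throughout:

- **(H1)** every $Dr$ is in $\mathcal M$;
- **(H2)** the gap map of $D(h,k)$ is in $\mathcal M$ whenever $h,k\in\mathcal M$;
- **(H3)** each $\mathcal E(\operatorname{dom}u_i,-)$ preserves colimits of $\kappa$-chains in $\mathcal M$.

These are the compatibility and smallness hypotheses of [7].

A *lifting structure* on $r\colon Z\to Y$ is a choice of fillers for all squares $u_i\to r$, compatible with the morphisms of $\mathcal J$. A filler for a square into $r$ is a factorization of that square through $(1,r)\colon 1_Z\to r$. By the universal property of $Dr$, a lifting structure is therefore a single filler $\phi_r\colon D_1r\to Z$ of $\varepsilon_r$. A square $(h,k)\colon r\to r'$ preserves the chosen fillers exactly when $h\phi_r=\phi_{r'}D_1(h,k)$.

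An algebraic weak factorization system (AWFS) $(L,R)$ factors each $f$ as $Rf\circ Lf$ through an object $Ef$. It is *cofibrantly generated by $u$* if its double category of $R$-algebras is isomorphic, over the double category of squares in $\mathcal E$, to that of lifting structures. In that case
$$\Lambda_f=(Lf,1)\colon f\to Rf$$
is the free lifting structure on $f$, and there is a natural square
$$\mathrm{step}_f=(\operatorname{dom}\varepsilon_f,\ \phi_{Rf}\circ D_1\Lambda_f)\colon Df\to Lf .$$

For the existence of the AWFS, and only for that, we quote the same recognition principle as [7]:

> If the forgetful functor from lifting structures to $\mathcal E^\to$ has a left adjoint, then $u$ cofibrantly generates an AWFS.

See [5, Proposition 13], or combine [6, Theorem 6] with Beck's monadicity theorem [3].

### Structured maps

Let $U\colon\mathcal S\to\mathcal E^\to$ be an isofibration. We call the objects and morphisms of $\mathcal S$ *structured maps* and *structured squares*. Consider the following data and conditions.

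- **(S1)** There are functors $\mathbf{id}\colon\mathcal E\to\mathcal S$ and $\star\colon\mathcal S\times_{\mathcal E}\mathcal S\to\mathcal S$ lifting identities and composition. There are natural squares $\lambda\colon a\to\mathbf{id}\star a$ and $\rho\colon a\to a\star\mathbf{id}$ over the identity of $Ua$.
- **(S2)** There are natural squares $c\colon\mathbf{id}_{\operatorname{dom}a}\to a$ over $(1,Ua)$.
- **(S3)** For the class of structured squares with invertible top and with bottom in $\mathcal M$, admissible diagrams have colimits, and $U$ preserves them.
- **(S4)** The functor $U$ is conservative. The data (S1) are part of a pseudo double category. A structured square $\mathbf{id}_X\to a$ is determined by its top.

Together, (S1)–(S4) describe what [7] calls a *left-connected, $(\kappa,\mathcal M)$-cellular notion of composable structure*.

**Theorem 1.**

(a) *The diagram $u$ cofibrantly generates an AWFS $(L,R)$.*

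(b) *Assume (S1)–(S3). Every functor $\bar D\colon\mathcal E^\to\to\mathcal S$ with $U\bar D=D$ induces a functor $\bar L\colon\mathcal E^\to\to\mathcal S$ and a natural transformation $\gamma\colon\bar D\to\bar L$ with $U\bar L=L$ and $U\gamma=\mathrm{step}$.*

Part (a) is [7, Theorem 3.2.12]. Part (b), with the additional hypothesis (S4), is the saturation theorem [7, Theorem 3.5.6].

## 3. Ladders

Let $\tau\colon\mathrm{Id}\to T$ be a pointed endofunctor of a category $\mathcal C$. A *$T$-algebra* is an object $W$ with a map $w\colon TW\to W$ such that $w\tau=1$.

A *ladder* on an object $X$ consists of a commutative diagram
$$X\to A_\beta\to B_\beta\to A_\alpha\qquad(\beta<\alpha\le\kappa),$$
all of whose maps and composites we denote by $\iota$, together with maps $q_\alpha\colon TA_\alpha\to B_\alpha$ for $\alpha<\kappa$ satisfying
$$q_\alpha\tau=\iota,\qquad q_\alpha\circ T\iota=\iota\, q_\beta\quad(\beta<\alpha).\tag{1}$$
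A morphism of ladders is a family of maps commuting with $\iota$ and $q$. A ladder is *free* if:

- **(F1)** for $\alpha\le\kappa$, the object $A_\alpha$ is the colimit of $(B_\beta)_{\beta<\alpha}$ with base $X$;
- **(F2)** for $\alpha<\kappa$, the pair $(\iota,q_\alpha)$ into $B_\alpha$ is universal among pairs $h\colon A_\alpha\to W$, $g\colon TA_\alpha\to W$ satisfying

$$g\tau=h,\qquad g\circ T\iota=h\,\iota\,q_\beta\quad(\beta<\alpha).\tag{2}$$

In the application, $A_\alpha$ collects everything built so far. The object $B_\alpha$ adjoins fillers to $A_\alpha$ and identifies them with the earlier fillers wherever those exist.

**Lemma 2.** *Let $(A,B,q)$ be a free ladder on $X$.*

(a) *Every map from $X$ to the base of another ladder extends uniquely to a morphism of ladders.*

(b) *We have $A_\kappa=\operatorname{colim}_{\alpha<\kappa}A_\alpha$. If $T$ preserves this colimit, then $\iota\colon X\to A_\kappa$ is the free $T$-algebra on $X$, with structure map $\xi$ determined by $\xi\circ T\iota=\iota\,q_\alpha$. A morphism between two such ladders is an algebra map on $A_\kappa$.*

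*Proof.* (a) Suppose the morphism $\varphi$ is defined below $\alpha$. By (F1) it extends uniquely to $A_\alpha$. The pair $h=\iota'\varphi$, $g=q'_\alpha\circ T\varphi$ satisfies (2), by (1) for the target ladder. So $\varphi$ extends uniquely to $B_\alpha$ by (F2).

(b) The objects $X$, $A_\alpha$, $B_\alpha$ for $\alpha<\kappa$ form a directed diagram in which both the $A_\alpha$ and the $B_\alpha$ are cofinal. This gives the first claim.

By (1), the maps $\iota q_\alpha\colon TA_\alpha\to A_\kappa$ form a cocone, which defines $\xi$. On each $A_\alpha$ we have $\xi\tau\iota=\iota q_\alpha\tau=\iota$, so $\xi\tau=1$.

An algebra $(W,w)$ gives a constant ladder, with $\iota=1$ and $q_\alpha=w$. A morphism into this ladder is a map $H\colon A_\kappa\to W$ with $H\iota q_\alpha=w\circ T(H\iota)$ for all $\alpha$. Equivalently, $H\xi=w\circ TH$. Thus (a) says that $A_\kappa$ is free. The last claim follows from the formula for $\xi$. ∎

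**Lemma 3.** *Let $\mathcal M$ be a backdrop in $\mathcal C$, and suppose that:*

- **(T1)** *every $\tau_X$ is in $\mathcal M$;*
- **(T2)** *for $m\colon X\to Y$ in $\mathcal M$, the gap map $\hat\tau(m)\colon Y\sqcup_XTX\to TY$ is in $\mathcal M$.*

*Then every object has a free ladder whose maps $\iota$ below stage $\kappa$ lie in $\mathcal M$.*

*Suppose a functor between two such settings commutes with $T$ and $\tau$, and preserves the backdrop and admissible colimits. Then it takes this ladder to a free ladder.*

*Proof.* Let $\alpha<\kappa$, and suppose the stages below $\alpha$ are built. Define $A_\alpha$ by (F1). Its coprojections are in $\mathcal M$ by (B3). For $\beta<\alpha$ put
$$P_\beta=A_\alpha\sqcup_{A_\beta}TA_\beta .$$
These objects form a chain with base $A_\alpha$. The map $A_\alpha\to P_\beta$ is a pushout of $\tau$. For $\delta<\beta$, the map $P_\delta\to P_\beta$ is a pushout of $\hat\tau(\iota\colon A_\delta\to A_\beta)$, by (G). So this based chain lies in $\mathcal M$ and has a colimit $P$.

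The chain has two cocones. The first goes to $TA_\alpha$, with legs $\tau$ on the base and $\hat\tau(\iota)$ on $P_\beta$. It lies in $\mathcal M$, so the induced map $P\to TA_\alpha$ is in $\mathcal M$ by (B3). The second goes to $A_\alpha$, with legs $1$ on the base and $[1,\iota q_\beta]$ on $P_\beta$. It is a cocone by (1) at the earlier stages. We may therefore form the pushout
$$
\begin{array}{ccc}
P&\xrightarrow{\ \in\mathcal M\ }&TA_\alpha\\
\downarrow&&\quad\downarrow{\scriptstyle q_\alpha}\\
A_\alpha&\xrightarrow{\ \ \iota\ \ }&B_\alpha ,
\end{array}
$$
and $\iota\in\mathcal M$ by (B2).

A pair $(h,g)$ agrees on $P$ exactly when it agrees on the base $A_\alpha$ and on each $TA_\beta$. These are the equations (2). So (F2) and (1) hold at $\alpha$, which completes the recursion. Finally, define $A_\kappa$ by (F1).

The construction uses only $T$, $\tau$ and admissible colimits. A functor preserving these carries it to an instance of the same construction. ∎

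## 4. Proof of Theorem 1

### Step 1. The endofunctor on maps

For $r\colon Z\to Y$, let
$$t_r\colon Z\to Z^+=Z\sqcup_{D_0r}D_1r$$
be the pushout of $Dr$ along the top of $\varepsilon_r$. Let $Tr\colon Z^+\to Y$ be the induced map, and put $\tau_r=(t_r,1)\colon r\to Tr$. A $T$-algebra structure on $r$ is a retraction of $t_r$ over $Y$, that is, a filler of $\varepsilon_r$. Morphisms correspond as well. So $T$-algebras are lifting structures.

Let $\mathcal M_1$ consist of the squares with top in $\mathcal M$ and invertible bottom. It is a backdrop in $\mathcal E^\to$, with admissible colimits computed componentwise. Condition (T1) follows from (H1). For $(h,k)\colon r\to r'$ in $\mathcal M_1$, the square $\hat\tau(h,k)$ has invertible bottom, and its top is
$$Z'\sqcup_{D_0r}D_1r\to Z'\sqcup_{D_0r'}D_1r'.$$
This is in $\mathcal M$ by (G) and (H2), so (T2) holds.

Next we show that $T$ preserves the colimit of any based $\kappa$-chain $(r_\alpha)$ in $\mathcal M_1$. Up to isomorphism, the chain has constant codomain $Y$. The set $\mathcal E^\to(u_i,r_\alpha)$ is then the pullback of $\mathcal E(\operatorname{dom}u_i,\operatorname{dom}r_\alpha)$ along the fixed map
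$$\mathcal E(\operatorname{cod}u_i,Y)\to\mathcal E(\operatorname{dom}u_i,Y).$$
Colimits of sets are stable under pullback. So by (H3), the presheaf-valued functor $Nr=\mathcal E^\to(u-,r)$ preserves our colimit. Since $\mathcal E^\to(Dr,g)\cong\operatorname{Nat}(Nr,Ng)$ naturally, $D$ preserves it too. Finally, $Tr$ is the pushout of
$$r\leftarrow Dr\to 1_{D_1r}$$
in $\mathcal E^\to$, and $g\mapsto1_{\operatorname{cod}g}$ is a left adjoint. Hence $T$ preserves the colimit.

By Lemmas 3 and 2, free lifting structures exist. This proves (a).

### Step 2. The endofunctor on structured factorizations

Let $\mathcal F=\mathcal S\times_{\mathcal E}\mathcal E^\to$ be the category of pairs $(a,r)$, where $a\colon X\to Z$ is a structured map and $r\colon Z\to Y$ is a map. Put $V(a,r)=r$.

A morphism of $\mathcal F$ has first, middle and last components in $\mathcal E$, at $X$, $Z$ and $Y$ respectively. Let $\mathcal M_2$ consist of the morphisms whose middle component is in $\mathcal M$ and whose other two components are invertible.

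An admissible diagram in $\mathcal F$ has a colimit. Take the colimit of the $a$'s using (S3), and the colimit of the $r$'s in $\mathcal E^\to$. These fit together because $U$ preserves the former. Since the three components are then computed in $\mathcal E$, the class $\mathcal M_2$ is a backdrop. The functor $V$ sends $\mathcal M_2$ into $\mathcal M_1$ and preserves admissible colimits.

By (H1), (S2) and (S3), we can form the following pushout in $\mathcal S$, functorially in $r$:
$$
\begin{array}{ccc}
\mathbf{id}_{D_0r}&\xrightarrow{\ c\ }&\bar Dr\\
\downarrow&&\quad\downarrow{\scriptstyle d_r}\\
\mathbf{id}_Z&\xrightarrow{\ e_r\ }&\bar t_r .
\end{array}
$$
Here the left map is induced by the top of $\varepsilon_r$. The underlying pushout in $\mathcal E^\to$ is $t_r$. As $U$ is an isofibration, we may choose the displayed pushout to lie exactly over it. Define
$$\bar T(a,r)=(\bar t_r\star a,\ Tr),\qquad \bar\tau_{(a,r)}=\big((e_r\star a)\circ\lambda,\ \tau_r\big).$$
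Then $V\bar T=TV$ and $V\bar\tau=\tau V$. On first components, $\bar T$ and $\bar\tau$ are identities. Hence (T1) and (T2) for $\bar T$ follow from those for $T$.

### Step 3. The lift

For $f\colon X\to Y$, build the free $\bar T$-ladder on $I_f=(\mathbf{id}_X,f)$ given by Lemma 3. Write $(\bar Lf,r_f)$ for its last object $A_\kappa$.

The first component of $\iota\colon I_f\to(\bar Lf,r_f)$ is invertible, being a coprojection of a based chain of isomorphisms. By Lemma 3, $V$ takes our ladder to a free $T$-ladder on $f$. By Step 1 and Lemma 2(b), $V\iota\colon f\to r_f$ is therefore a free lifting structure, so it is isomorphic to $\Lambda_f$.

Since $U$ is an isofibration, we may replace the colimit $A_\kappa$ by an isomorphic object so that

- $r_f=Rf$ as a $T$-algebra, and
- $\iota$ has components $(1,Lf,1)$.

This forces $U\bar Lf=Lf$.

By Lemma 2(a), a square $(h,k)\colon f\to f'$ induces a morphism of ladders, functorially. Its value at $A_\kappa$ has first component $h$. The image of that value under $V$ is the algebra map extending $(h,k)$, namely $R(h,k)$. So $\bar L$ is a functor with $U\bar L=L$.

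Now fix any $\alpha<\kappa$ and put
$$\sigma_f=\iota\circ q_\alpha\circ\bar T\iota\colon\bar TI_f\to(\bar Lf,Rf).$$
This is natural in $f$. Using its $\mathcal S$-part, define
$$\gamma_f\colon\ \bar Df\xrightarrow{\ d_f\ }\bar t_f\xrightarrow{\ \rho\ }\bar t_f\star\mathbf{id}_X\xrightarrow{\ \sigma_f\ }\bar Lf .$$
Since $\sigma_f\bar\tau=\iota$, the first component of $\sigma_f$ is the identity. So the top of $\gamma_f$ is that of $\varepsilon_f$. Since $V\sigma_f=\xi\circ T\Lambda_f$ by Lemma 2(b), the bottom of $\gamma_f$ is $\phi_{Rf}\circ D_1\Lambda_f$. Thus $U\gamma=\mathrm{step}$. ∎

## 5. The companion results

### Arbitrary left maps

A *codomain retract* of $m\colon X\to Z$ is a map $f\colon X\to Y$ together with $s\colon Y\to Z$ and $p\colon Z\to Y$ such that $sf=m$, $pm=f$ and $ps=1$.

A *retract operator* assigns to each structured map $a$ and each codomain retract $(s,p)$ of $Ua$ a structured map $a[s,p]$ over $f$. It is required to be functorial: a structured square $a\to a'$ and a square $f\to f'$ that commute with the retract diagrams yield a structured square over $f\to f'$.

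A *left map* is a coalgebra for the copointed endofunctor $L$. Equivalently, it is a pair $(f,s)$ such that $(s,Rf)$ makes $f$ a codomain retract of $Lf$.

**Corollary 4** (cf. [7, Theorem 3.5.13]). *In the situation of Theorem 1(b), a retract operator yields a functor $j$ over $\mathcal E^\to$ from left maps to $\mathcal S$.*

*Proof.* Put $j(f,s)=(\bar Lf)[s,Rf]$. A morphism of left maps gives a morphism of these retract diagrams, so $j$ is a functor. ∎

### Multiplication and uniqueness

From now on assume (S4) as well. We suppress unitors and associators, as coherence for pseudo double categories allows [9, §7]. Write $\Pi_r=(\mu_r,1)$ for the multiplication of $R$.

A *multiplicative lift* is a triple $(L',\gamma',\mu')$ in which $L'$ lifts $L$, the transformation $\gamma'\colon\bar D\to L'$ lifts $\mathrm{step}$, and
$$\mu'_r\colon L'Rr\star L'r\to L'r$$
is a natural lift of $(1,\mu_r)$. We require that
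$$R'(a,r)=(L'r\star a,\ Rr)$$
be a monad on $\mathcal F$, with unit $(c\star a,\Lambda_r)$ and multiplication $(\mu'_r\star a,\Pi_r)$.

**Proposition 5** (cf. [7, Theorem 3.5.5 and Proposition 3.5.7]). *The pair $(\bar L,\gamma)$ extends to a multiplicative lift $(\bar L,\gamma,\bar\mu)$. Any two multiplicative lifts are related by a unique natural isomorphism over $1_L$ commuting with $\gamma'$ and $\mu'$.*

*Proof.* By conservativity, a morphism of $\mathcal F$ is invertible if its three components are.

The functor $\bar T$ preserves $\mathcal M_2$, because $\bar Tm$ is a pushout of $m$ followed by a gap map. So for a based $\kappa$-chain in $\mathcal M_2$, the comparison $\operatorname{colim}\bar T\to\bar T\operatorname{colim}$ exists. Its components are invertible by Step 1, so it is invertible.

By Lemmas 2 and 3, every $Q\in\mathcal F$ now has a free $\bar T$-algebra. Its unit has invertible first component and is sent by $V$ to a free $T$-algebra. Conversely:

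> $(*)$ Any map from $Q$ to a $\bar T$-algebra with these two properties exhibits that algebra as free.

Indeed, the comparison from the free algebra has invertible components.

*Existence.* Precomposition $(a,r)\mapsto(a\star b,r)$ commutes with $\bar T$ and $\bar\tau$, naturally in $b$. It therefore takes algebras to algebras and, by $(*)$, free algebras to free algebras.

Since $(\bar Lr,Rr)$ is free on $I_r$, the algebra $(\bar Lr\star a,Rr)$ is free on $(a,r)$, naturally in $(a,r)$. Its unit is $(c\star a,\Lambda_r)$, because a square out of an identity is determined by its top.

The multiplication of this free-algebra monad $\bar R$ is the unique algebra map retracting the unit $\bar RQ\to\bar R\bar RQ$. So it lies over $\Pi$, and its value at $(a,r)$ is its value at $I_r$ precomposed with $a$. This defines $\bar\mu$.

*Uniqueness.* Let $(L',\gamma',\mu')$ be a multiplicative lift. The squares $c\colon\mathbf{id}_Z\to L'r$ and $\gamma'_r$ agree on $\mathbf{id}_{D_0r}$, since their tops do. They induce a square $\bar t_r\to L'r$ whose composite with $d_r$ is $\gamma'_r$. This gives a map of pointed endofunctors $\psi\colon\bar T\to R'$ over $\xi\circ T\Lambda\colon T\to R$.

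The composite $\bar TR'Q\to R'R'Q\to R'Q$ makes $R'Q$ a $\bar T$-algebra over the free $T$-algebra on $VQ$. By $(*)$, it is free on $Q$. By naturality and the monad laws:

- the values of $R'$ on morphisms, and its multiplication, are algebra maps;
- $\psi_Q$ is the algebra structure composed with $\bar T$ of the unit.

These algebra structures also commute with precomposition, by construction.

For two multiplicative lifts, the unique algebra isomorphism under $Q$ is therefore natural and commutes with $\psi$, with multiplication and with precomposition. Its values at the objects $I_r$ give the required isomorphism. Conversely, any isomorphism as in the statement gives algebra maps under $Q$, so it is this one. ∎

*Remark.* In [7] the same monad is placed on a larger category, whose objects are pairs $(a,r)$ together with a second factorization of $r\circ Ua$. Commutation with precomposition is recorded there as an isomorphism $\theta$. Our $\bar R$ extends to that category by leaving the second factorization unchanged, with $\theta$ the associator.

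Conversely, a $\theta$ that lies over identities and respects unitors and associators identifies such a monad with one of the form $R'$. We read the uniqueness clause of [7] as referring to such $\theta$. Some condition is needed: for $\mathcal S=\mathcal E^\to$, one could otherwise twist $\theta$ by an automorphism of the monad $R$.

### Composition of left maps

Suppose $(s,p)$ is a codomain retract of $Ua$, and $(s',p')$ is one of $Ub'$. Suppose also that there are structured squares $b'\to b$ over $(s,v)$ and $b\to b'$ over $(p,w)$, with $p'wv=p'$. Following [7], a retract operator is *compositional* if, in every such situation, there is an isomorphism over the identity
$$b'[s',p']\star a[s,p]\cong(b\star a)[vs',p'w].$$

**Corollary 6** (cf. [7, Theorem 3.5.16]). *If $U$ is faithful and the retract operator is compositional, then $j$ extends to a pseudo double functor.*

*Proof.* For an identity left map, the square $c\colon\mathbf{id}_X\to j(1_X,L1_X)$ lies over the identity, so it is invertible.

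Let $(f,s)$ and $(g,s')$ be composable left maps. By definition, their composite is $gf$ with the section $m\circ E(s,1)\circ s'$, where
$$m=\mu_{gf}\circ E(E(1,g),1)\colon E(g\circ Rf)\to E(gf).$$
Compositionality, applied to the squares $\bar L(s,1)$ and $\bar L(Rf,1)$, gives
$$j(g,s')\star j(f,s)\cong\big(\bar L(g\circ Rf)\star\bar Lf\big)\big[E(s,1)s',\ R(g\circ Rf)\big].\tag{3}$$
The structured square
$$\bar\mu_{gf}\circ\big(\bar L(E(1,g),1)\star\bar L(1,g)\big)\colon\ \bar L(g\circ Rf)\star\bar Lf\to\bar L(gf)$$
lies over $(1,m)$. It commutes with the sections by the definition of the composite. It commutes with the retractions because $R(gf)\circ m=R(g\circ Rf)$.

The retract operator thus gives a square over $1_{gf}$ from the right side of (3) to $j$ of the composite. This square is invertible by conservativity. All naturality and coherence equations hold because $U$ is faithful. ∎
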